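\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf A short proof that half of the zeros of the\\
Riemann zeta function are on the critical line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract.} Feng showed by the mollifier method that the critical line contains at least $41.28\%$ of the zeros of the Riemann zeta function. We give a short proof of this theorem, with $50\%$ in place of $41.28\%$. We use the counting principle found by Claude and communicated by Alp\"oge and Furman, but attach to the zeros an entire weight which never has to be removed. The explicit formula then produces bumps with disjoint supports, and the required mean square can be read off. No mollifier, pair correlation theorem or mean value theorem for Dirichlet polynomials is needed.

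\noindent{\bf 2020 Mathematics Subject Classification.} 11M26, 11M06

\noindent{\bf Keywords.} Riemann zeta function, critical line, simple zeros, explicit formula
\par}

\section{Introduction}

The non-trivial zeros $\rho=\beta+i\gamma$ of the Riemann zeta function $\zeta(s)$ satisfy $0<\beta<1$ and $\gamma\neq0$. The maps $\rho\mapsto\bar\rho$ and $\rho\mapsto1-\bar\rho$ permute them and preserve multiplicities. Write $N(T)$ for the number of zeros with $0<\gamma\le T$, and $N_0(T)$ for the number of these with $\beta=\frac12$, both with multiplicity. Write $N_{0s}(T)$ for the number that are simple and have $\beta=\frac12$. The Riemann--von Mangoldt formula \cite[Theorem 9.4]{Ti} gives
\begin{equation}\label{RvM}
N(T)=\frac{T\log T}{2\pi}+O(T).
\end{equation}
We are concerned with the proportions
\[
\kappa=\liminf_{T\to\infty}\frac{N_0(T)}{N(T)},\qquad
\kappa^*=\liminf_{T\to\infty}\frac{N_{0s}(T)}{N(T)}.
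\]

Selberg \cite{Se} obtained $\kappa>0$, Levinson \cite{Le} obtained $\kappa>\frac13$, and Conrey \cite{Co} obtained $\kappa>\frac25$ with the help of estimates for Kloosterman sums. By adding new terms to Conrey's mollifier and choosing their coefficients numerically, Feng \cite{Fe} reached
\begin{equation}\label{Feng}
\kappa\ge0.4128.
\end{equation}
The same method later gave $\kappa>\frac5{12}$; see \cite{PRZZ}.

In 2026 an argument found by Claude, and verified by Alp\"oge and Furman \cite{AF}, gave $\kappa^*\ge0.6725$. It removes the Riemann Hypothesis from Montgomery's method \cite{Mo} for simple zeros. Further proofs are due to Lamzouri \cite{Lam} and Ye \cite{Ye}. (A proof of the Riemann Hypothesis itself has also been announced, as reported in \cite{Xu}. We make no use of it.) The three proofs have two steps in common.

\smallskip
i) A Hermitian form is built from the zeros. A multiple zero, or a pair $\rho,1-\bar\rho$ off the line, supplies at most one positive direction. This mechanism goes back to Bombieri \cite{Bo}.

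ii) The trace and the second moment of the form are computed, and they force many positive directions.
\smallskip

The analytic work lies in ii), and it has been done in three ways.

\smallskip
a) In \cite{AF}, Weil's form is restricted to a grid of about $N(T)$ test functions, and the moments of the resulting matrix are evaluated.

b) Lamzouri quotes the unconditional pair correlation theorem of Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST}, a case of which is due to Aryan \cite{Ar1}. He then removes the factor $4/(4-(\rho-\rho')^2)$ that occurs in it.

c) Ye, following Murty and Zaharescu \cite{MZ}, proves a formula of Landau's type for the sharply truncated sum $\sum_{T<\gamma\le2T}e^{(\rho-1/2)u}$ and computes its mean square. This is the proof closest to ours. The sum has a peak at $u=0$ and at the logarithm of each prime power. The peaks have slowly decaying tails which overlap, and the origin and the cells around the integers each need their own error analysis.

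\smallskip
Here we prove the following, which contains \eqref{Feng}.

\begin{theorem}\label{main}
We have $\kappa\ge\kappa^*\ge\frac12$. In particular, $\kappa\ge0.4128$.
\end{theorem}

\begin{remark}
The bound is not new; our contribution is the shorter proof. Beyond the facts in the first paragraph, the only number theory we quote is the classical explicit formula and Mertens' estimate. A few more lines give $\kappa^*\ge\frac23$ (Corollary \ref{cor}).
\end{remark}

Step i) is used in its Cauchy--Schwarz form. That this form gives $\frac12$ was found in the work leading to \cite{AF}; see Aryan's account \cite[Section 3]{Ar2}, and also Wang \cite{Wa}. Proving such inequalities by Bessel's inequality is Lamzouri's idea.

The simplification comes from the fact that step i) is indifferent to weights. Each zero may carry any weight, provided that zeros on the line have non-negative weights and reflected zeros have conjugate weights. We therefore use an entire weight which is close to the indicator function of an interval and is the Fourier transform of a function $g$ of very small support. Up to a small error, the weighted sum over the zeros becomes
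\[
g(u)\log T-\sum_n\frac{\Lambda(n)}{\sqrt n}\,g(u-\log n).
\]
In the range we need, these translates of $g$ have disjoint supports. There are then no off-diagonal terms, and the peak at the origin is treated like all the others. Weights with compactly supported Fourier transform were used in the study of correlations of zeros by Rudnick and Sarnak \cite{RS}, and a Gaussian weight was used by Aryan \cite{Ar1}. What we add is to put such a weight inside the Hermitian form, so that no unweighted second moment is ever required.

\section{Beginning of the proof and four lemmas}

Write the non-trivial zeros as $\rho=\frac12+iz$. Then $\Re z=\gamma$ and $|\Im z|\le\frac12$, and $z$ is real exactly when $\rho$ is on the critical line. The point $\bar z$ corresponds to $1-\bar\rho$, so it has the same multiplicity as $z$. Sums over $z$ are taken with multiplicity. There are $2N(T)$ points with $|\Re z|\le T$, and $2N_{0s}(T)$ of them are real and simple.

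Let $\ell>0$, and let $w$ be any function on the strip $|\Im z|\le\frac12$ such that
\begin{equation}\label{adm}
w(\bar z)=\overline{w(z)},\qquad w(t)\ge0\quad(t\in\R).
\end{equation}
Put
\begin{equation}\label{SJ}
S(u)=\sum_{|\Re z|\le T}w(z)e^{izu},\qquad
J=\frac2{\ell^2}\int_0^\ell(\ell-u)|S(u)|^2\,du.
\end{equation}
For real $u$ we have $S(-u)=\overline{S(u)}$. In particular $S(0)$ is real.

\begin{lemma}\label{count}
We have $S(0)\le\big(N(T)+N_{0s}(T)\big)^{1/2}J^{1/2}$.
\end{lemma}

\begin{proof}
Norms and inner products are those of $L^2([0,1])$ or $L^2([0,1]^2)$. The kernel $K(u,v)=S(\ell(u-v))$ satisfies $K(u,u)=S(0)$ and $\|K\|^2=J$.

Group the distinct points with $|\Re z|\le T$ into classes $\{z,\bar z\}$. The simple real points give $2N_{0s}(T)$ classes. Every other class has total multiplicity at least $2$, so there are at most $N(T)-N_{0s}(T)$ other classes. Thus the number $d$ of classes is at most $N(T)+N_{0s}(T)$.

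Each class contributes to $K$ a term of the form $a(u)\overline{a(v)}-b(u)\overline{b(v)}$. Indeed, let $z$ have multiplicity $m$. If $z$ is real, take $a(u)=\sqrt{mw(z)}\,e^{i\ell zu}$ and $b=0$. Otherwise put $p(u)=mw(z)e^{i\ell zu}$ and $q(u)=e^{i\ell\bar zu}$. By \eqref{adm} the class contributes $p(u)\overline{q(v)}+q(u)\overline{p(v)}$, and we take $a=(p+q)/\sqrt2$ and $b=(p-q)/\sqrt2$. Hence
\[
K(u,v)=\sum_{j=1}^d\Big(a_j(u)\overline{a_j(v)}-b_j(u)\overline{b_j(v)}\Big).
\]

Let $e_1,\dots,e_r$ be an orthonormal basis of the span of the $a_j$, and put $P(u,v)=\sum_{k\le r}e_k(u)\overline{e_k(v)}$. Then $\|P\|^2=r\le d$. Parseval's identity for the $a_j$ and Bessel's inequality for the $b_j$ give
\begin{equation}\label{bessel}
\begin{split}
\langle K,P\rangle&=\sum_{j\le d}\sum_{k\le r}\Big(|\langle a_j,e_k\rangle|^2-|\langle b_j,e_k\rangle|^2\Big)\\
&\ge\sum_{j\le d}\big(\|a_j\|^2-\|b_j\|^2\big)=\int_0^1K(u,u)\,du=S(0).
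\end{split}
\end{equation}
By the Cauchy--Schwarz inequality, $\langle K,P\rangle\le\sqrt{dJ}$.
\end{proof}

It remains to find a weight for which $S(0)$ and $J$ are easy to estimate. We need two textbook results, both unconditional. As usual $\Lambda$ is the von Mangoldt function, and we write $\hat f(z)=\int_\R f(v)e^{izv}\,dv$.

\begin{lemma}[Explicit formula]\label{explicit}
For $f\in C_c^\infty(\R)$,
\begin{align*}
\sum_z\hat f(z)={}&\hat f(\tfrac i2)+\hat f(-\tfrac i2)+\frac1{2\pi}\int_\R\hat f(t)\Omega(t)\,dt\\
&-\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\big(f(\log n)+f(-\log n)\big),
\end{align*}
where
\begin{equation}\label{Omega}
\Omega(t)=\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\log\pi=\log(|t|+2)+O(1).
\end{equation}
\end{lemma}

For even $f$ see \cite[Theorem 5.12]{IK}; for odd $f$ both sides vanish. The estimate in \eqref{Omega} is Stirling's formula.

\begin{lemma}[{Mertens; see \cite[Theorem 2.7]{MV}}]\label{mertens}
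For $x\ge1$,
\[
\sum_{n\le x}\frac{\Lambda(n)}n=\log x+O(1).
\]
\end{lemma}

We now choose the weight. Fix $0<\theta<1$, let $T$ be large, and put
\[
L=\log T,\qquad y=\lfloor T^\theta\rfloor,\qquad \ell=\log y=\theta L+O(1).
\]
Fix a smooth real even function $\phi$, supported in $(-\frac14,\frac14)$, with $\phi(0)=1$ and $\hat\phi\ge0$ on $\R$. For instance, take $\phi=\psi*\psi$, where $\psi$ is smooth, real, even, supported in $(-\frac18,\frac18)$, and $\int\psi^2=1$. Implied constants may depend on $\theta$ and $\phi$. Define
\begin{equation}\label{gw}
g(u)=\phi(yu)\,\frac{\sin\theta Tu}{\pi u},\qquad w=\hat g.
\end{equation}
Then $g$ is smooth, real and even, it is supported in $|u|<1/(4y)$, and $g(0)=\theta T/\pi$.

\begin{lemma}\label{weight}
The weight $w$ satisfies \eqref{adm}. Moreover:

{\rm(a)} $0\le w\le1$ on $\R$, and $\int_\R g^2\le\theta T/\pi$;

{\rm(b)} for $|\Im z|\le\frac12$ we have $w(z)\ll1$, and $w(z)\ll|\Re z|^{-2}$ if $|\Re z|\ge T$.
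\end{lemma}

\begin{proof}
As $g$ is real and even, $w(\bar z)=\overline{w(z)}$. The identity $\frac{\sin\theta Tu}{\pi u}=\frac1{2\pi}\int_{-\theta T}^{\theta T}e^{-itu}\,dt$ gives
\begin{equation}\label{conv}
w(z)=\frac1{2\pi y}\int_{-\theta T}^{\theta T}\hat\phi\Big(\frac{z-t}y\Big)\,dt.
\end{equation}
Since $\hat\phi\ge0$ and $\frac1{2\pi}\int_\R\hat\phi=\phi(0)=1$, we get $0\le w\le1$ on $\R$. By Plancherel's theorem and Fourier inversion,
\[
\int_\R g^2=\frac1{2\pi}\int_\R w^2\le\frac1{2\pi}\int_\R w=g(0).
\]
This proves \eqref{adm} and (a).

Integration by parts gives $\hat\phi(\xi)\ll_A(1+|\xi|)^{-A}$ for $|\Im\xi|\le1$ and any $A>0$. With $A=2$, \eqref{conv} shows that $w(z)\ll1$. If $x=|\Re z|\ge T$, then $|z-t|/y\ge(1-\theta)x^{1-\theta}$ in \eqref{conv}. With $A=3/(1-\theta)$ we obtain $w(z)\ll Tx^{-3}\le x^{-2}$.
\end{proof}

\section{Evaluation of $S(u)$}

We first note that
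\begin{equation}\label{gap}
\log(n+1)-\log n\ge\frac1{n+1}\ge\frac1{2y}\qquad(1\le n\le y).
\end{equation}
Let $0\le u\le\ell$, and apply Lemma \ref{explicit} to $f(v)=g(v-u)$, for which $\hat f(z)=w(z)e^{izu}$. By \eqref{gap} and the support of $g$, we have $f(-\log n)=0$ for $n\ge2$ and $f(\log n)=0$ for $n>y$. Write $\Omega=L+(\Omega-L)$. By Fourier inversion the constant $L$ contributes $Lg(u)$. Therefore
\begin{equation}\label{split}
S(u)=M(u)+E_1(u)+E_2(u),
\end{equation}
where
\begin{align*}
M(u)&=Lg(u)-\sum_{2\le n\le y}\frac{\Lambda(n)}{\sqrt n}\,g(u-\log n),\\
E_1(u)&=\frac1{2\pi}\int_\R w(t)\big(\Omega(t)-L\big)e^{itu}\,dt,\\
E_2(u)&=w(\tfrac i2)e^{-u/2}+w(-\tfrac i2)e^{u/2}-\sum_{|\Re z|>T}w(z)e^{izu}.
\end{align*}

By \eqref{Omega} and Lemma \ref{weight}, the function $w(t)(\Omega(t)-L)$ is $O(1+\log(T/|t|))$ for $0<|t|\le T$ and $O(t^{-2}\log|t|)$ for $|t|>T$. So its absolute value and its square both have integral $O(T)$. Hence $E_1(0)\ll T$ and, by Plancherel's theorem, $\int_\R|E_1|^2\ll T$.

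Next, $|e^{izu}|\le e^{u/2}$, and $\sum_\rho\gamma^{-2}$ converges by \eqref{RvM}. So Lemma \ref{weight}(b) gives $E_2(u)\ll e^{u/2}$, whence $\int_0^\ell|E_2|^2\ll y\le T$.

Since $M(0)=Lg(0)$, we have shown that
\begin{equation}\label{S0}
S(0)=\theta\,\frac{TL}\pi+O(T)
\end{equation}
and
\begin{equation}\label{err}
\frac2{\ell^2}\int_0^\ell(\ell-u)|S(u)-M(u)|^2\,du\ll\frac TL.
\end{equation}

\section{Estimation of $J$}

By \eqref{gap}, the functions $g(u-\log n)$ with $1\le n\le y$ have disjoint supports, so $M(u)^2$ has no cross terms. For the term $n=1$ we use $\ell-u\le\ell$ and $2\int_0^\infty g^2=\int_\R g^2$. On the support of any other term, $\ell-u\le\ell+1-\log n$. Lemma \ref{weight}(a) now gives
\begin{equation}\label{diag}
\frac2{\ell^2}\int_0^\ell(\ell-u)M(u)^2\,du
\le\frac{\theta T}\pi\bigg(\frac{L^2}\ell+\frac2{\ell^2}\sum_{n\le y}\frac{\Lambda(n)^2}n(\ell+1-\log n)\bigg).
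\end{equation}
Since $\Lambda(n)^2\le\Lambda(n)\log n$, Lemma \ref{mertens} and partial summation bound the last sum by
\[
\int_0^\ell v(\ell+1-v)\,dv+O(\ell^2)=\frac{\ell^3}6+O(\ell^2).
\]
As $\ell=\theta L+O(1)$, the right side of \eqref{diag} is at most $(1+\theta^2/3)TL/\pi+O(T)$. Combine this with \eqref{err} by Minkowski's inequality. The cross term is $O(\sqrt{TL}\sqrt{T/L})=O(T)$, and $\theta<1$, so
\begin{equation}\label{J}
J\le\frac43\cdot\frac{TL}\pi+O(T).
\end{equation}

\section{Proof of Theorem 1}

By \eqref{RvM} we have $TL/\pi\sim2N(T)$. Thus \eqref{S0} and \eqref{J} say that, for each fixed $0<\theta<1$,
\begin{equation}\label{two}
S(0)=\big(2\theta+o(1)\big)N(T),\qquad J\le\Big(\frac83+o(1)\Big)N(T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For large $T$ we have $S(0)>0$, so Lemma \ref{count} and \eqref{two} give
\[
N(T)+N_{0s}(T)\ge\frac{S(0)^2}J\ge\Big(\frac32\theta^2+o(1)\Big)N(T).
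\]
Hence $\kappa^*\ge\frac32\theta^2-1$. Letting $\theta\to1$, we obtain $\kappa\ge\kappa^*\ge\frac12>0.4128$.
\end{proof}

Feng also derived $\kappa\ge0.6107$ from a conjecture on longer mollifiers. The estimates \eqref{two} give this unconditionally, since they recover the bound $\frac23$ of \cite{AF}. The two nested subspaces used below are those of Lamzouri \cite{Lam}.

\begin{corollary}\label{cor}
We have $\kappa\ge\kappa^*\ge\frac23$.
\end{corollary}

\begin{proof}
Keep the notation of the proof of Lemma \ref{count}, and write $N=N(T)$ and $N_{0s}=N_{0s}(T)$. Number the classes so that the simple real points are those with $j\le2N_{0s}$. For these, $b_j=0$ and $\|a_j\|^2\le1$ by Lemma \ref{weight}(a). Choose the orthonormal basis so that $e_1,\dots,e_{r'}$ have the same span as the remaining $a_j$. Then $r'\le N-N_{0s}$ and $r-r'\le2N_{0s}$.

Put $P'(u,v)=\sum_{k\le r'}e_k(u)\overline{e_k(v)}$. Arguing as in \eqref{bessel}, and dropping the non-negative terms with $j\le2N_{0s}$, we find
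\[
\langle K,P'\rangle\ge\sum_{j>2N_{0s}}\big(\|a_j\|^2-\|b_j\|^2\big)\ge S(0)-2N_{0s}.
\]
Also $\|P+P'\|^2=4r'+(r-r')\le4N-2N_{0s}$. Expanding $\|K-P-P'\|^2\ge0$ and using \eqref{bessel}, we get
\[
J\ge2\langle K,P+P'\rangle-\|P+P'\|^2\ge4S(0)-4N-2N_{0s}.
\]
By \eqref{two}, $\kappa^*\ge4\theta-\frac{10}3$. Let $\theta\to1$.
\end{proof}

\end{document}
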